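\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\Z{\mathbb{Z}}
\def\eps{\varepsilon}
\newcommand\ft[1]{\widehat{#1}}
\newcommand\supp{\operatorname{supp}}
\renewcommand\leq{\leqslant}
\renewcommand\geq{\geqslant}
\renewcommand\theenumi{(\roman{enumi})}
\renewcommand\labelenumi{\theenumi}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title[Generators in $\ell_p$ and Piatetski-Shapiro's phenomenon]
{Generators in $\ell_p$ and Piatetski-Shapiro's phenomenon: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This note gives an elementary proof of two theorems of N.~Lev and A.~Olevskii,
one on translation invariant subspaces and one on uniqueness of trigonometric
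expansions. They are the main results of Lev's thesis \cite{thesis}.

\subsection{}
An element of $\ell_p(\Z)$ or $L^p(\R)$ is a \emph{generator} if its translates
span a dense subspace. Wiener \cite{wiener} showed that for $p=1$ this happens
exactly when the Fourier transform vanishes nowhere, and for $p=2$ exactly when
its zeros form a null set. He expected a criterion in terms of the zeros for
$1<p<2$ as well, and partial results were obtained by Beurling \cite{beurling},
Pollard \cite{pollard}, Herz \cite{herz} and Newman \cite{newman}. Lev and
Olevskii proved that there is no such criterion.

\begin{theorem}
\label{thm:integer}
Let $1<p<2$. There are $f\in C^\infty(\T)$ and $g\in C(\T)$, with
$\ft g\in\ell_1(\Z)$, which vanish at exactly the same points, while
$\ft g$ is a generator in $\ell_p(\Z)$ and $\ft f$ is not.
\end{theorem}

\begin{theorem}
\label{thm:real}
Let $1<p<2$. There are a generator $G$ and a non-generator $F$ in $L^p(\R)$,
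both integrable, whose Fourier transforms vanish at exactly the same points.
\end{theorem}

In \cite{lo-generators} and \cite[Theorems 3.1, 3.2]{thesis} the generator is
only required to have a continuous Fourier transform. The summable version
stated here comes from the later paper \cite{lo-annals}.

\subsection{}
In 1954 Piatetski-Shapiro \cite{piatetski} found a compact set which carries a
non-zero distribution with Fourier coefficients in $c_0$, but no non-zero
measure of that kind. K\"orner \cite{korner} and Kaufman \cite{kaufman} showed
that it may even be a Helson set. The second result of Lev and Olevskii
(\cite{lo-piatetski}, \cite[Theorem 2.1]{thesis}) replaces $c_0$ by $\ell_q$.

\begin{theorem}
\label{thm:piatetski}
Let $q>2$. Some compact $E\subset\T$ supports a non-zero distribution $S$ with
$\ft S\in\ell_q$, although every measure $\mu$ on $E$ with $\ft\mu\in\ell_q$
is zero.
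\end{theorem}

\subsection{}
The proofs in \cite{thesis} and \cite{lo-annals} develop Kahane's account
\cite[pp.~213--216]{kahane-salem} of Kaufman's method. A family of Riesz
products is integrated against a signed measure with small moments. The result
is then truncated, and the error is controlled by exponential concentration
estimates for almost independent variables. To get a summable generator,
\cite{lo-annals} also needs a quantitative solution of the moment problem, and
passes through Helson sets. We know of no other proof; the later work
\cite{lemanach} takes the results of \cite{lo-annals} as its input.

None of these tools is needed below. We expand the identity
\[
1=\prod_{j=1}^N\big(\psi_j+(1-\psi_j)\big)
\]
and keep the terms in which most of the factors are $\psi_j$. Their sum has the
required support automatically, and the triangle inequality shows that the
discarded terms are negligible. The generator is then obtained directly, as a
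series dominated by a geometric progression.

Several ingredients are borrowed. From Lev and Olevskii we keep the reduction
in Section \ref{sec:reformulation}, the averaging of lacunary dilates, the
general scheme of successive approximations, and the operator used in Section
\ref{sec:real}. Lemmas \ref{lemma:main} and \ref{lemma:sign} are variants of
\cite[Lemma 4]{lo-annals}; the simplification lies in their proof. Lemmas
\ref{lemma:finite} and \ref{lemma:dilation} are standard, and the device in
Lemma \ref{lemma:auxiliary} is familiar from Malliavin's theorem on spectral
synthesis (see \cite[Chapter VIII]{katznelson}). The truncated binomial
expansion is the ``majority vote'' used for error reduction in complexity
theory (see e.g.\ \cite{bnrw}). We have not seen it applied to the present
problem.

\section{Reformulation}
\label{sec:reformulation}

\subsection{Notation}
Let $\T=\R/2\pi\Z$. For $1\leq r<\infty$ we write $A_r(\T^d)$ for the space of
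distributions with $\|S\|_{A_r}:=\|\ft S\|_{\ell_r}<\infty$, and $A=A_1$. These
norms decrease as $r$ grows, $A$ contains all smooth functions, and
\[
\|h\|_\infty\leq\|h\|_A,\qquad \|hS\|_{A_r}\leq\|h\|_A\,\|S\|_{A_r}.
\]
For functions of separate groups of variables the Fourier coefficients
multiply, so
\begin{equation}
\label{eq:tensor}
\|h_1(y_1)\cdots h_N(y_N)\|_{A_r}=\|h_1\|_{A_r}\cdots\|h_N\|_{A_r}.
\end{equation}
If $1/p+1/q=1$, $1<p<\infty$, then $A_q$ is the dual of $A_p$ under the pairing
$\langle S,h\rangle=\sum\ft S(-n)\,\ft h(n)$.

The letter $P$ always stands for a trigonometric polynomial, and $Z_h$ for the
zero set of $h$. We call $h$ a generator in $A_p(\T)$ if the products $Ph$ are
dense there, that is, if $\ft h$ is a generator in $\ell_p$. It suffices that
the constant $1$ lie in the closure of these products, since the closure is
invariant under multiplication by exponentials.

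\subsection{}
Everything will follow from the next statement. It is
\cite[Theorem 3.3]{thesis}, with $A$ in place of the larger space $C\cap A_p$.

\begin{theorem}
\label{thm:main}
Let $1<p<2$ and $q=p/(p-1)$. There is a function $g\in A(\T)$ such that
\begin{enumerate}
\item $g$ is a generator in $A_p$;
\item the compact $E=Z_g$ supports a non-zero distribution $S\in A_q$.
\end{enumerate}
\end{theorem}

\begin{proof}[Deduction of Theorems \ref{thm:integer} and \ref{thm:piatetski}]
Take smooth functions $h_j\geq0$, each vanishing near $E$, with no common zero
outside $E$. Scale them so that $f=\sum h_j$ converges in $C^\infty(\T)$. Then
$Z_f=E$, and $fS=\sum h_jS=0$. Thus $S$ annihilates every $Pf$, and $f$ is not
a generator in $A_p$. This is Theorem \ref{thm:integer}.

If $\mu\in A_q$ is a measure on $E$, then $\langle\mu,Pg\rangle=\int Pg\,d\mu=0$
for all $P$, so $\mu=0$ by (i). This is Theorem \ref{thm:piatetski}.
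\end{proof}

\section{Lemmas}

\subsection{Finite zero sets}

\begin{lemma}
\label{lemma:finite}
A smooth function $h$ on $\T$ with finitely many zeros is a generator in $A_p$,
$1<p<\infty$.
\end{lemma}

\begin{proof}
Otherwise some non-zero $S\in A_q$, $q=p/(p-1)$, annihilates all $Ph$. Then
$hS=0$, so $S$ has finite support. Multiplying by a smooth cutoff we get a
non-zero element of $A_q$ supported at one point $t_0$. It is a finite
combination of derivatives of the Dirac mass, so its coefficients are
$Q(n)e^{-int_0}$ with a polynomial $Q\neq0$. This sequence is not in $\ell_q$.
\end{proof}

\subsection{From the torus to the circle}
For $H\in A(\T^d)$ and a positive integer $\nu$ put
$H_\nu(t)=H(\nu t,\nu^2t,\dots,\nu^dt)$. Clearly $\|H_\nu\|_A\leq\|H\|_A$.

\begin{lemma}
\label{lemma:dilation}
$\|H_\nu\|_{A_r}\to\|H\|_{A_r}$ as $\nu\to\infty$, for $1\leq r<\infty$.
\end{lemma}

\begin{proof}
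For a trigonometric polynomial $Q$ the two norms are equal when $\nu$ is large,
because $k\mapsto\sum k_j\nu^j$ is then one-to-one on the spectrum of $Q$. The
general case follows by approximation, since $\|H_\nu-Q_\nu\|_{A_r}$ and
$\|H-Q\|_{A_r}$ are both at most $\|H-Q\|_A$.
\end{proof}

\subsection{Auxiliary functions}
A function on $\T^m$ is called odd if it changes sign under $x\mapsto-x$.

\begin{lemma}
\label{lemma:auxiliary}
Let $q>2$ and $\delta>0$. For some $m$ there are an odd real-analytic function
$\varphi:\T^m\to[-1,1]$ and a smooth function $\psi$ on $\T^m$ such that
\[
\|1-\psi\|_{A_q}<\delta,\qquad
\varphi\geq\tfrac78\ \text{ wherever }\psi\neq0.
\]
\end{lemma}

\begin{proof}
Fix $b\in C^\infty(\T)$ with $\ft b(0)=1$, supported in the arc
$\{t:\sin t\geq\frac78\}$. Let
\[
\theta(x)=\sin x_1+\dots+\sin x_m,\qquad \varphi=\sin\theta,\qquad
\psi=b(\theta).
\]
Only the norm estimate needs proof. For an integer $k\neq0$ the function
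$e^{ik\sin t}$ has $A_2$ norm $1$, by Parseval's identity. It is not of the form
$ce^{int}$, so all its coefficients are less than $1$ in modulus. As $q>2$,
this gives $a_k:=\|e^{ik\sin t}\|_{A_q}<1$. By \eqref{eq:tensor} and dominated
convergence,
\[
\|1-\psi\|_{A_q}=\Big\|\sum_{k\neq0}\ft b(k)\,e^{ik\theta}\Big\|_{A_q}
\leq\sum_{k\neq0}|\ft b(k)|\,a_k^m\longrightarrow0\qquad(m\to\infty).\qedhere
\]
\end{proof}

\section{Proof of main result}
\label{sec:proof}

In this section $p>1$ and $q>2$ are finite; no relation between them is used.

\subsection{The main lemma}

\begin{lemma}
\label{lemma:main}
There is a constant $C=C(q)$ with the following property. For each $\eps>0$
there are an odd real-analytic function $X:\T\to\R$ and a smooth function $W$
on $\T$ such that
\begin{enumerate}
\item $\|1-W\|_{A_q}<\eps$;
\item $\|X\|_A\leq C$ and $\|X\|_{A_p}<\eps$;
\item $\frac14\leq X\leq\frac12$ wherever $W\neq0$.
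\end{enumerate}
\end{lemma}

\begin{proof}
Take $\varphi,\psi$ from Lemma \ref{lemma:auxiliary} with $\delta=8^{-5}$, and
let $C=\|\varphi\|_A$. These do not depend on $\eps$ or $p$. For
$y=(y_1,\dots,y_N)\in(\T^m)^N$ write $\varphi_j=\varphi(y_j)$ and
$\psi_j=\psi(y_j)$. We have
\[
1=\sum_{J\subset\{1,\dots,N\}}\Pi_J,\qquad\text{where}\quad
\Pi_J=\prod_{j\in J}\psi_j\prod_{j\notin J}(1-\psi_j).
\]
Define
\[
\Psi=\sum_{|J|\geq4N/5}\Pi_J,\qquad \Phi=\frac1{2N}\sum_{j=1}^N\varphi_j.
\]

The difference $1-\Psi$ is a sum of at most $2^N$ products $\Pi_J$, each
containing more than $N/5$ factors $1-\psi_j$. Since $\|\psi\|_{A_q}\leq2$,
\eqref{eq:tensor} yields
\begin{equation}
\label{eq:psi}
\|1-\Psi\|_{A_q}\leq2^N\cdot2^N\delta^{N/5}=2^{-N}.
\end{equation}

Being odd, $\varphi$ has mean zero, so the $\varphi_j$ have disjoint spectra.
Hence
\begin{equation}
\label{eq:phi}
\|\Phi\|_A\leq C,\qquad
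\|\Phi\|_{A_p}=\tfrac12N^{1/p-1}\|\varphi\|_{A_p}.
\end{equation}

At a point where $\Psi\neq0$, at least $4N/5$ of the $\psi_j$ are non-zero.
For these indices $\varphi_j\geq\frac78$, and for the others
$\varphi_j\geq-1$. At such a point, therefore,
\begin{equation}
\label{eq:vote}
1\geq2\Phi\geq\tfrac45\cdot\tfrac78-\tfrac15=\tfrac12.
\end{equation}

Choose $N$ so that $\|1-\Psi\|_{A_q}<\eps$ and $\|\Phi\|_{A_p}<\eps$, as
\eqref{eq:psi} and \eqref{eq:phi} allow. By Lemma \ref{lemma:dilation} and
\eqref{eq:vote}, the functions $X=\Phi_\nu$ and $W=\Psi_\nu$ satisfy (i)--(iii)
for large $\nu$.
\end{proof}

Since $X$ is odd, we can prescribe its sign by using $W(t)$ on one part of the
circle and $W(-t)$ on another.

\begin{lemma}
\label{lemma:sign}
Let $u$ be a real continuous function on $\T$. Lemma \ref{lemma:main} remains
true, with the same $C$, if \textup{(iii)} is replaced by
\begin{enumerate}
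\item[\textup{(iii$'$)}] $|u-X|\leq\frac34$ wherever $W\neq0$ and $|u|\leq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\chi$ be a smooth function equal to $1$ on $\{u\geq\frac14\}$ and to $0$
on $\{u\leq-\frac14\}$. Apply Lemma \ref{lemma:main} with
$\eps/(\|\chi\|_A+\|1-\chi\|_A)\leq\eps$ in place of $\eps$, call the resulting
functions $X$ and $V$, and put
\[
W(t)=\chi(t)V(t)+(1-\chi(t))V(-t).
\]
Then (i) and (ii) hold. Suppose that $W(t)\neq0$ and $|u(t)|\leq1$. If the
first summand is non-zero, then $u(t)\in[-\frac14,1]$ and
$X(t)\in[\frac14,\frac12]$. If the second is, then $u(t)\in[-1,\frac14]$ and
$X(t)\in[-\frac12,-\frac14]$. In both cases $|u(t)-X(t)|\leq\frac34$.
\end{proof}

\subsection{Successive approximations}
Let $c_n=(3/4)^n$. Starting from $g_0=S_0=1$, we construct real-analytic
functions $g_n:\T\to\R$ and smooth functions $S_n$ such that $g_n(0)=1$ and
\begin{equation}
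\label{eq:small}
|g_n|\leq c_n\quad\text{wherever }S_n\neq0.
\end{equation}

Suppose that $g_n$ and $S_n$ are given. As $g_n$ is analytic and $g_n(0)=1$, it
has finitely many zeros. Lemma \ref{lemma:finite} provides $P_n$ with
\begin{equation}
\label{eq:inverse}
\|1-P_ng_n\|_{A_p}<2^{-n}.
\end{equation}
Pick $\eps_n>0$ so small that
\begin{equation}
\label{eq:eps}
\eps_n\max\big\{\|S_n\|_A,\|P_0\|_A,\dots,\|P_n\|_A\big\}\leq2^{-n-2}.
\end{equation}
Let $X_n,W_n$ be given by Lemma \ref{lemma:sign} for $u=g_n/c_n$ and
$\eps=\eps_n$, and set
\[
g_{n+1}=g_n-c_nX_n,\qquad S_{n+1}=S_nW_n.
\]
Then $g_{n+1}(0)=1$, because $X_n$ is odd. Where $S_{n+1}\neq0$ we have both
$W_n\neq0$ and $|u|\leq1$, so $|g_{n+1}|=c_n|u-X_n|\leq c_{n+1}$. This
completes the inductive step.

\subsection{Conclusion of the proof}
Since $\|X_n\|_A\leq C$, the functions $g_n$ converge in $A$, and hence
uniformly, to
\[
g=1-\sum_{n=0}^\infty c_nX_n.
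\]
By \eqref{eq:inverse} and \eqref{eq:eps},
\[
\|1-P_ng\|_{A_p}\leq2^{-n}+\|P_n\|_A\sum_{k\geq n}\|X_k\|_{A_p}
\leq2^{-n}+\sum_{k\geq n}2^{-k-2}\longrightarrow0.
\]
So $g$ is a generator in $A_p$.

Next, \eqref{eq:eps} gives $\|S_{n+1}-S_n\|_{A_q}\leq2^{-n-2}$. Thus $S_n$
converges in $A_q$ to a distribution $S$ with $|\ft S(0)-1|\leq\frac12$, and
$S\neq0$. Fix $\eta>0$. For all large $n$ we have $|g_n|>c_n$ throughout the
open set $\{|g|>\eta\}$, so $S_n$ vanishes on this set by \eqref{eq:small}.
The limit $S$ vanishes there too. Hence $\supp S\subset Z_g$, and Theorem
\ref{thm:main} is proved. \qed

\section{The $L^p(\R)$ version}
\label{sec:real}

We deduce Theorem \ref{thm:real} from the objects $f,g,S$ of Section
\ref{sec:reformulation}. On the line we use the transform
$\ft F(t)=\int F(x)e^{ixt}dx$. Fix a Schwartz function $\gamma$ such that
$\ft\gamma$ has no zeros, and let
\[
Th(x)=\sum_{n\in\Z}\ft h(n)\,\gamma(x-n).
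\]
With $M=\sup_x\sum_n|\gamma(x-n)|$, H\"older's inequality gives
\[
|Th(x)|^r\leq M^{r-1}\sum_n|\ft h(n)|^r\,|\gamma(x-n)|.
\]
Therefore $T:A_r(\T)\to L^r(\R)$ is bounded for $1\leq r<\infty$. Also
$\ft{Th}=\ft\gamma\,h$, where $h$ is regarded as a periodic distribution. The
functions $F=Tf$ and $G=Tg$ thus lie in $L^1\cap L^p$, and their Fourier
transforms have the same zeros.

Each $T(Pg)$ is a finite combination of translates of $G$. Hence the closed
span of these translates in $L^p$ contains $T1=\gamma$. But $\gamma$ is a
generator: if $H\in L^q$ and $\gamma*H=0$, then $\ft\gamma\ft H=0$ and so
$H=0$. It follows that $G$ is a generator.

Now take $H=TS\in L^q$. It is non-zero, as $\ft H=\ft\gamma S$. The function
$F$ is in the Schwartz class, and $F*H$ has Fourier transform
$\ft\gamma^{\,2}fS=0$. So $H(-x)$ annihilates all translates of $F$, and $F$
is not a generator. \qed

\section{Related results}

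The same construction gives two further statements. Neither was used above.

\subsection{All exponents at once}
In the theorems above the example depends on the exponent. This dependence can
be removed.

\begin{theorem}
There is $g\in A(\T)$ which is a generator in every $A_p$, $1<p<\infty$, and
whose zero set supports a non-zero distribution $S\in\bigcap_{q>2}A_q$.
Consequently one example serves for all exponents in each of Theorems
\ref{thm:integer}--\ref{thm:piatetski}.
\end{theorem}

\begin{proof}
Take non-increasing sequences $p_n\to1$ and $q_n\to2$, with $p_n>1$ and
$q_n>2$. By repeating its terms we can make $q_n$ vary so slowly that
$C(q_n)\leq C(q_0)+n$. Perform step $n$ of the construction in Section
\ref{sec:proof} with the exponents $p_n,q_n$. The series for $g$ still
converges in $A$, since $\sum c_nC(q_n)<\infty$. The norms $\|\cdot\|_{A_r}$
decrease in $r$, so the same estimates give $\|1-P_ng\|_{A_{p_n}}\to0$ and
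$\|S_{n+1}-S_n\|_{A_{q_n}}\leq2^{-n-2}$. Hence $P_ng\to1$ in every $A_p$,
$p>1$, and $S_n$ converges in every $A_q$, $q>2$. As before,
$|\ft S(0)-1|\leq\frac12$ and $\supp S\subset Z_g$.
\end{proof}

\subsection{Helson sets}
A compact $K\subset\T$ is a \emph{Helson set} if every continuous function on
$K$ is the restriction of an element of $A(\T)$. Lemma \ref{lemma:sign} also
yields \cite[Theorem 3]{lo-annals}, and with it K\"orner's theorem
\cite{korner}.

\begin{theorem}
For each $q>2$, some Helson set supports a non-zero element of $A_q$.
\end{theorem}

\begin{proof}
Let $\{u_n\}$ be dense in the unit ball of the real space $C(\T)$. Put $S_0=1$
and $S_{n+1}=S_nW_n$, where $X_n,W_n$ come from Lemma \ref{lemma:sign} with
$u=u_n$ and $\eps\|S_n\|_A\leq2^{-n-2}$. Then $S_n$ converges in $A_q$ to a
non-zero distribution supported by $K=\bigcap\supp W_n$, and
$|u_n-X_n|\leq\frac34$ on $K$. So for every real $u\in C(K)$ there is a real
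$X$ with $\|X\|_A\leq C\|u\|_{C(K)}$ and
$\|u-X\|_{C(K)}\leq\frac78\|u\|_{C(K)}$. Repeating this for the remainders and
summing, we extend $u$ to an element of $A(\T)$.
\end{proof}

\end{document}
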